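\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathsf c}
\newcommand{\zz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[First-order transition for the $RP^{N-1}$ and $CP^{N-1}$ models]{First-order phase transition for the lattice $RP^{N-1}$ and $CP^{N-1}$ models at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

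\begin{abstract}
In this paper, we prove that the nearest-neighbour real, complex and quaternionic projective spin models with the standard quartic action have a first-order phase transition on $\Z^d$, for every $d\ge2$ and all sufficiently large finite $N$. For $d=2$ this disproves a conjecture of Sokal and Starinets. For $d\ge3$ we show that the transition is sharp and that the order parameter jumps: correlations decay exponentially at all higher temperatures, and there is uniformly positive nematic order at all lower temperatures. We also determine the large $N$ limit of the free energy and of the overlaps at every temperature. The limit is described by a self-consistent Gaussian free field.
\end{abstract}

\subjclass[2020]{82B20, 82B26, 60K35}
\keywords{Projective sigma models, first-order transition, large $N$ limit, Gaussian free field, reflection positivity}
\maketitle
\tableofcontents

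\section{Introduction}
\subsection{Model and main results}
The lattice $RP^{N-1}$ and $CP^{N-1}$ models are the basic spin systems with values in a projective space. The case $RP^2$ is the model of a nematic liquid crystal due to Lebwohl and Lasher \cite{LL}. Let $\K$ be the real numbers, the complex numbers or the quaternions, and put $\nu:=\dim_\R\K$ and $n:=\nu N$. Fix $d\ge2$ and let $\Lambda_L:=(\Z/L\Z)^d$ with $L\ge4$ even. The model is the probability measure
\begin{equation}\label{model}
\mu_L(\mathrm ds):=\frac1{Z_L}\exp\Big(\frac{\beta n}2\sum_{xy}|q_{xy}|^2\Big)\prod_{x\in\Lambda_L}\mathrm ds_x,\qquad q_{xy}:=s_x^*s_y .
\end{equation}
Here $s_x$ is a unit column vector in $\K^N$, $\mathrm ds_x$ is the uniform probability measure, the sum runs over the edges of $\Lambda_L$, each counted once, and $\beta>0$ is the inverse temperature. The weight depends on $s_x$ only through the projection $P_x:=s_xs_x^*$. The pressure is the convex function
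\[
p_N(\beta):=\lim_{L\to\infty}\frac2{nL^d}\log Z_L .
\]
A \emph{periodic state} is a weak limit point of $\mu_L$ as $L\to\infty$. The two-point function and the nematic order parameter of a translation-invariant measure $\mu$ are
\[
G(x):=\mu(|q_{0x}|^2)-\frac1N,\qquad M:=\lim_{\ell\to\infty}M_\ell,\qquad M_\ell:=\Big(\ell^{-2d}\sum_{x,y\in\{1,\dots,\ell\}^d}G(x-y)\Big)^{1/2}.
\]

Saddle-point calculations going back to the 1980s predict a first-order transition at $N=\infty$. Whether it persists at finite $N$ has been disputed. Sokal and Starinets \cite{SS} conjectured that in two dimensions it does not, while Tchernyshyov and Sondhi \cite{TS} argued that it does. In three dimensions a first-order transition is expected for all $N>2$, but to our knowledge it has not been proved for any $N$. Our first result answers both questions for large $N$.

\begin{theorem}\label{thm1}
Let $d\ge2$. There are $\beta_*\in(0,1)$ and $q_*>0$, depending only on $d$, with the following property. For all sufficiently large $N$ there is a point $\beta_N$ at which $p_N$ is not differentiable, and
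\[
\lim_{N\to\infty}\beta_N=\beta_*,\qquad \lim_{N\to\infty}p_N'(\beta_N-)=0,\qquad \liminf_{N\to\infty}p_N'(\beta_N+)\ge dq_*^2 .
\]
Let $\mu^-$ and $\mu^+$ be limit points of periodic states as $\beta\uparrow\beta_N$ and $\beta\downarrow\beta_N$. They are distinct translation-invariant Gibbs measures at $\beta_N$, with $d\,\mu^\pm(|q_e|^2)=p_N'(\beta_N\pm)$ for every edge $e$.
\end{theorem}

The second result describes the two sides of the transition. Let $\mathrm dk$ be the normalized Lebesgue measure on $[-\pi,\pi]^d$, and put $\chi(k):=\frac1d\sum_i\cos k_i$ and $W:=\int(1-\chi)^{-1}\dd k$.

\begin{theorem}\label{thm2}
The following hold for all sufficiently large $N$.
\begin{enumerate}
\item Let $d\ge2$. Every periodic state with $\beta<\beta_N$, and also $\mu^-$, satisfies $|G(x)|\le N^2e^{-|x|_\infty}$ for all $x\in\Z^d$.
\item Let $d\ge3$. Every periodic state with $\beta>\beta_N$, and also $\mu^+$, satisfies $M\ge c_d$, where $c_d>0$ depends only on $d$.
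\end{enumerate}
Moreover, for $d\ge3$ let $u_*\ge2$ solve $2\log u-u+1=-2\int\log(1-\chi)\dd k$. Then
\[
\beta_*=\frac{u_*^2}{2d(u_*-1)},\qquad q_*=1-\frac1{u_*},\qquad \lim_{N\to\infty}M(\mu^+)=1-\frac W{u_*}>0 .
\]
\end{theorem}

For $d=3$ this gives $\beta_*\approx0.735$, and the order parameter jumps from $0$ to about $0.47$. We do not estimate how large $N$ must be, and the case $N=3$ is not covered.

Our starting point is the description of the spin $O(N)$ model by Ye and Zhu \cite{YZ}. They regard the $N$ components as interacting particles, so that the overlaps are empirical averages which the spherical constraint keeps bounded. In the limit the overlaps close a mean-field equation, whose stationary measures are found from a self-consistency condition for a Gaussian free field. For \eqref{model} with $\K=\R$, the same reasoning formally leads to
\begin{equation}\label{sde}
\mathrm d\Psi_x=\frac\beta2\sum_{y:y\sim x}Q_{xy}\big(\Psi_y-Q_{xy}\Psi_x\big)\dd t-\frac12\Psi_x\dd t+\mathrm dW_x,\qquad Q_{xy}=\E[\Psi_x\Psi_y],
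\end{equation}
with independent Brownian motions $W_x$. This is the equation of \cite{YZ} with their coupling $4\kappa$ replaced by $\beta Q_{xy}$. The coupling is now itself self-consistent, so two stationary free fields can compete at the same temperature. We use \eqref{sde} only as a guide, and derive its stationarity equation directly in Section \ref{sec3.3}.

To describe the competition, set for $\br\in[0,\infty)^d$
\begin{equation}\label{psi}
\begin{gathered}
\omega_\br(k):=2\sum_ir_i\cos k_i,\qquad \psi(\br,\lambda):=\lambda-1-\int\log(\lambda-\omega_\br)\dd k,\\
\psi(\br):=\inf_{\lambda>2|\br|_1}\psi(\br,\lambda),\qquad F_\beta(\br):=\psi(\br)-\frac{|\br|_2^2}\beta .
\end{gathered}
\end{equation}
A scalar argument $r$ stands for $r\one=(r,\dots,r)$. Let $p_\infty(\beta):=\max_{r\ge0}F_\beta(r)$, and let $\mathcal M_\beta$ be the set of maximizers. Let $C_r$ be the covariance of the unit-variance free field with coupling $r$, defined in \eqref{Cr} below.

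\begin{theorem}\label{thm3}
Let $d\ge2$ and $\beta>0$. Then $p_N(\beta)\to p_\infty(\beta)$ as $N\to\infty$. Furthermore, take periodic states at inverse temperatures $\beta^{(N)}\to\beta$, and let $Q$ be a subsequential limit in law of $(q_{xy})_{x,y\in\Z^d}$. Then almost surely there are $r\in\mathcal M_\beta$ and unit scalars $a_x\in\K$ such that
\[
Q_{xy}=\bar a_x\,C_r(x-y)\,a_y\qquad\text{for all }x,y\in\Z^d .
\]
\end{theorem}

There are two main difficulties. The first is that a singularity of $p_\infty$ says nothing about finite $N$: one occurs even for $d=1$ \cite{SS}. We must show that every inhomogeneous pattern of overlaps costs a free energy of order $N$ per defect, uniformly in the volume. To do so, we write the model as a vector model with annealed couplings and apply reflection positivity on the lattice of spacing $\frac12$. Reflecting a cell of this lattice produces a translation-invariant, possibly anisotropic, pattern $\br$. A concavity property of Bessel functions then shows that anisotropy is strictly penalized.

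The second difficulty is long-range order. The matrix $P_x$ has of order $N^2$ components, so the usual infrared bound gives order only for $\beta$ of order $N$, far from $\beta_N$. We prove an infrared bound whose constant is instead controlled by $\mu(\min\{N,|q_e|^{-2}\})$. This quantity is bounded uniformly in $N$ throughout the low-temperature phase.

\subsection{Related results, literature, and discussions}
The formula for $p_\infty$ and the value $\beta_*\approx0.956$ for $d=2$ are known from saddle-point calculations; see \cite{DV,MR,KZ} and the detailed treatment in \cite{SS}, which also computes the condensate for $d>2$. These calculations assume that the dominant saddle point is translation invariant and isotropic, an assumption which is singled out as unproved in \cite[Section 3.1]{SS}. Theorem \ref{thm3} justifies it in infinite volume. For finite $N$, a non-rigorous argument for the transition, based on a surface tension at $N=\infty$, was given in \cite{TS}. Simulations have been read as evidence against the transition for $d=2$ \cite{RF}, and as evidence for it for $d=3$ \cite{PV}.

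The closest rigorous results either raise the dimension or change the interaction. Biskup and Chayes \cite{BC} proved a first-order transition for the nematic model in sufficiently high dimension. Van Enter and Shlosman \cite{ES} proved one in every $d\ge2$ for the interaction $(1+q_{xy}^2)^p$ with $p$ large. Their result already showed that projective symmetry does not forbid a first-order transition in the plane, but it does not reach the standard case $p=1$ studied in \cite{SS} and here. Nematic order at low temperature for $d\ge3$ is due to Angelescu and Zagrebnov \cite{AZ}, and the van der Waals--Kac limit is treated in \cite{EG}.

In two dimensions, exponential decay at all temperatures has recently been proved for the $O(N)$ model with $N\ge3$ \cite{OAI,DHY}. Superpolynomial decay for $RP^2$ and $RP^3$ is proved in \cite{Osh}, which leaves open the possibility of a first-order transition. Theorem \ref{thm1} shows that such a transition does occur for $RP^{N-1}$ when $N$ is large.

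The fields with covariance $C_r$ arise as large $N$ limits of the $O(N)$ model in \cite{AK}, and as stationary measures in \cite{YZ}. The passage from chessboard estimates to an energy jump follows Koteck\'y and Shlosman \cite{KS}; see also \cite{BK}. Our treatment of the couplings that cross a reflection plane is modelled on Lieb's flux phase argument \cite{Lieb}. The proof of exponential decay uses Wolff's embedding of Ising spins \cite{Wolff}, and our infrared bound is a variant of the transfer matrix argument of Fr\"ohlich, Simon and Spencer \cite{FSS}.

\subsection{Structure of the paper}
Section \ref{sec2} collects standard facts and analyses the function $F_\beta$. In Section \ref{sec3} we obtain bounds on constrained partition functions and prove Theorem \ref{thm3}. Section \ref{sec4} contains the proof of Theorem \ref{thm1}. In Section \ref{sec5} we study correlations in the two phases and prove Theorem \ref{thm2}.

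\section*{List of Notations}
\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline
$\nu$, $n$, $V$&$\dim_\R\K$, $\nu N$ and $L^d$.\\
$q_{xy}$, $P_x$&the overlap $s_x^*s_y$ and the projection $s_xs_x^*$.\\
$\psi$, $F_\beta$, $\mathcal M_\beta$&the functions in \eqref{psi} and the maximizers of $F_\beta$.\\
$\lambda(r)$, $\rho(r)$, $C_r$&the multiplier, condensate and covariance of the free field.\\
$\beta_*$, $r_*$, $q_*$&the transition point, coupling and overlap at $N=\infty$.\\
$\bar\beta$&$\max\{\beta,\beta_*/2\}$.\\
$J_e$, $R_e$, $\PP$&the annealed coupling, its modulus, and the law of $(s,J)$.\\
$\cc$, $\bR_\cc$, $\zz$&a cell, its $d$ moduli, and the chessboard weight.\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec2}
\subsection{Definitions and notation}
We identify $\K^N$ with $\R^n$ through $v\cdot w:=\re(v^*w)$. Scalars act on the right, and $\mathrm da$ is the uniform probability measure on the unit scalars. Hermitian matrices carry the inner product $\langle X,Y\rangle:=\re\operatorname{tr}(XY)$, so that $\langle P_x,P_y\rangle=|q_{xy}|^2$. Constants $c,C>0$ never depend on $N$ or $L$.

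Periodic states are Gibbs measures. They are invariant under the lattice symmetries and under the unitary group of $\K^N$. We use two facts from \cite[Chapters 14--16]{Geo}. First, a translation-invariant probability measure which is absolutely continuous with respect to a translation-invariant Gibbs measure is again Gibbs. Second, every translation-invariant Gibbs measure $\mu$ satisfies
\begin{equation}\label{tangent}
p_N'(\beta-)\le\sum_{i=1}^d\mu(|q_{0\mathbf e_i}|^2)\le p_N'(\beta+).
\end{equation}

We also need a form of the Peierls argument. In $\Z^d$, ``connected'' refers to nearest neighbours, and ``$*$-connected'' refers to points at $\ell^\infty$-distance one. A random set $\mathcal B\subset\Z^d$ is \emph{$\delta$-sparse} if $\PP(S\subset\mathcal B)\le\delta^{|S|}$ for every finite $S$. For a finite set $K$, let $\overline K$ be the complement of the infinite component of $\Z^d\setminus K$. The \emph{sea} of $\mathcal B$ is the complement of the union of the sets $\overline K$, over all $*$-components $K$ of $\mathcal B$. It is disjoint from $\mathcal B$, and it shrinks when $\mathcal B$ grows.

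\begin{lemma}\label{peierls}
There is $C_0=C_0(d)$ such that the following holds if $\mathcal B$ is $\delta$-sparse and $C_0\delta\le\frac12$. Almost surely the $*$-components of $\mathcal B$ are finite, and the sea is nonempty and connected. For every integer $\ell\ge0$, the probability that a given point lies in a connected set of $\ell^\infty$-diameter at least $\ell$ avoiding the sea is at most $(C_0\delta)^{\ell+1}$.
\end{lemma}
\begin{proof}
There are at most $C^m$ $*$-connected sets $K$ of size $m$ for which $\overline K$ contains a given point. By the Borel--Cantelli lemma, all $*$-components are finite and every point lies in finitely many $\overline K$. Two sets $\overline K$ coming from distinct $*$-components are either nested, or disjoint and non-adjacent. The points outside $\overline K$ that are $*$-adjacent to $K$ form a connected set \cite{Timar}, which lies in the sea when $\overline K$ is maximal. Any path between two points of the sea can be rerouted along these sets. Finally, a connected set of diameter at least $\ell$ avoiding the sea lies in a single $\overline K$, and then $|K|\ge\ell+1$. We conclude by summing $(C\delta)^m$ over $m\ge\ell+1$.
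\end{proof}

\subsection{Self-consistent Gaussian free field}\label{sec2.2}
Shifting $\lambda$ in \eqref{psi} gives $|\psi(\br)-\psi(\br')|\le2|\br-\br'|_1$. Also $\psi(0)=0$, so $F_\beta$ attains its maximum on $[0,\infty)^d$. For $0\le z\le1$ put
\[
g(z):=\int\frac{\mathrm dk}{1-z\chi},\qquad A(z):=-\int\log(1-z\chi)\dd k\ge0 .
\]
Then $zA'(z)=g(z)-1$, and $W=g(1)$ is finite exactly when $d\ge3$. With $u:=2dr$ we have
\[
\psi(r,\lambda)=\lambda-1-\log\lambda+A(u/\lambda).
\]
This is convex in $\lambda\ge u$, with derivative $1-g(u/\lambda)/\lambda$. Hence the minimizer $\lambda=\lambda(r)$ and the ratio $z=u/\lambda$ are given by
\begin{equation}\label{branches}
\lambda=g(z),\quad u=zg(z)\quad\text{if }u\le W,\qquad\qquad \lambda=u,\quad z=1\quad\text{if }u\ge W .
\end{equation}
In both cases $r\psi'(r)=\lambda(r)-1$. We define
\begin{equation}\label{Cr}
\rho(r):=1-\frac{g(z)}{\lambda(r)}=\Big(1-\frac Wu\Big)_+,\qquad C_r(x):=\int\frac{\cos(k\cdot x)}{\lambda(r)-\omega_r(k)}\dd k+\rho(r).
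\end{equation}
Thus $C_0(x)=\delta_{x0}$. For $r>0$, $C_r$ is the covariance of the stationary field of \cite{YZ} with $4\kappa=r$. Every positive $r\in\mathcal M_\beta$ satisfies $F_\beta'(r)=0$, which is the self-consistency condition
\begin{equation}\label{selfcons}
\lambda(r)=1+\frac{2dr^2}\beta .
\end{equation}
Testing with $r=\beta$ gives
\begin{equation}\label{largebeta}
p_\infty(\beta)\ge d\beta-1-\log(2d\beta)\qquad\text{for }\beta\ge1 .
\end{equation}

\begin{lemma}\label{isotropy}
The maximizers of $F_\beta$ on $[0,\infty)^d$ are exactly the points $r\one$ with $r\in\mathcal M_\beta$.
\end{lemma}
\begin{proof}
Suppose that the coordinates of $\br$ are not all equal. Put $r:=|\br|_2/\sqrt d$ and $\lambda:=\lambda(r)$, so that $\lambda\ge2dr>2|\br|_1$. By Frullani's formula,
\[
\psi(r,\lambda)-\psi(\br,\lambda)=\int_0^\infty e^{-\lambda t}\Big(I_0(2rt)^d-\prod_{i=1}^dI_0(2r_it)\Big)\frac{\mathrm dt}t .
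\]
The modified Bessel function has the product expansion $I_0(t)=\prod_m(1+t^2/j_m^2)$, where $j_m$ are the positive zeros of $J_0$. Therefore $t\mapsto\log I_0(\sqrt t)$ is strictly concave, and the integrand is positive. This gives $F_\beta(\br)<F_\beta(r)$.
\end{proof}

\begin{lemma}\label{betastar}
Let $\beta_*:=\inf_{r>0}dr^2/\psi(r)$. Then $0<\beta_*<1$, and the infimum is attained at a smallest point $r_*>0$. Put $q_*:=r_*/\beta_*$. For $\beta<\beta_*$ we have $\mathcal M_\beta=\{0\}$ and $p_\infty(\beta)=0$. For every $\beta$ we have $\mathcal M_\beta\subset\{0\}\cup[r_*,\infty)$. Finally, $p_\infty$ is convex and $p_\infty'(\beta_*+)\ge dq_*^2$.
\end{lemma}
\begin{proof}
We have $\int\chi^2\dd k=1/(2d)$ and $\int\chi^4\dd k=3(2d-1)/(2d)^3$. By \eqref{branches}, $\lambda(r)-1=2dr^2+(4d^2-6d)r^4+O(r^6)$, and so
\[
\psi(r)=dr^2+d\big(d-\tfrac32\big)r^4+O(r^6).
\]
Thus the positive continuous function $\psi(r)/(dr^2)$ tends to $1$ as $r\to0$, exceeds $1$ for small $r$, and tends to $0$ at infinity. This proves the claims about $\beta_*$, about $r_*$, and about $\mathcal M_\beta$ for $\beta\le\beta_*$. If $\beta>\beta_*$ and $r<r_*$, then
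\[
F_\beta(r)\le dr^2(\beta_*^{-1}-\beta^{-1})<dr_*^2(\beta_*^{-1}-\beta^{-1})=F_\beta(r_*)\le p_\infty(\beta).
\]
This gives the inclusion and the bound on the derivative. Convexity of $p_\infty$ is not needed before Section \ref{sec4}. It follows from the convergence $p_N\to p_\infty$ in Corollary \ref{conc}.
\end{proof}

The next lemma shows that for $d\ge3$ the transition leads directly into the condensed regime $\rho>0$.

\begin{lemma}\label{condensed}
Let $d\ge3$. Then $u_*:=2dr_*>W$. For every $\beta\ge\beta_*$ the set $\mathcal M_\beta$ has exactly one positive element $r(\beta)$. The numbers $u_*$, $\beta_*$ and $q_*$ are as stated in Theorem \ref{thm2}.
\end{lemma}
\begin{proof}
By \eqref{selfcons} and $F_{\beta_*}(r_*)=0$, we have $2\psi=\lambda-1$ at $r_*$. Equivalently,
\begin{equation}\label{coex}
2A(z)=2\log\lambda-\lambda+1 .
\end{equation}

{\bf Step 1:} We bound $A$ in terms of $g$. For $0<t\le1$ put
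\[
v(t):=g(\sqrt t)-1=\int\frac{t\chi^2}{1-t\chi^2}\dd k,\qquad b(t):=\frac{2d}t-\frac1{v(t)} .
\]
The Cauchy--Schwarz inequality gives $v^2\le t^2v'/(2d)$, so $b$ is nondecreasing. Also $b(0+)=3(2d-1)/(2d)\ge\frac52$. Fix $t=z^2$ and write $v=v(t)$, $b=b(t)$. For $\tau\le t$ we get $v(\tau)\le\tau/(2d-b\tau)$. Consequently
\begin{equation}\label{Abound}
2A(z)=\int_0^tv(\tau)\frac{\mathrm d\tau}\tau\le\frac1b\log(1+bv),\qquad b\ge\max\Big\{\frac52,\,6-\frac1v\Big\}.
\end{equation}

{\bf Step 2:} Suppose that $u_*\le W$. Then $\lambda=1+v$ in \eqref{coex}, with $0<v\le W-1$. For $d=3$ we have $W=1.516\ldots$ \cite{Watson}. Moreover $W=\int_0^\infty e^{-t}I_0(t/d)^d\dd t$ decreases with $d$, because $\log I_0$ is convex and vanishes at $0$. Hence $v\le\frac35$. By \eqref{coex} and \eqref{Abound},
\[
D_b(v):=2\log(1+v)-v-\frac1b\log(1+bv)\le0 .
\]
The function $D_b(v)$ increases with $b$. It vanishes at $v=0$, and its derivative in $v$ has the sign of $b-2-bv$. So $D_{b_0}(v_0)>0$ implies $D_b(v)>0$ for all $b\ge b_0$ and $0<v\le v_0$. Now
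\begin{align*}
D_{5/2}(3/10)&=2\log\tfrac{13}{10}-\tfrac3{10}-\tfrac25\log\tfrac74>0.0008,\\
D_{8/3}(3/8)&=2\log\tfrac{11}8-\tfrac38-\tfrac38\log2>0.0019,\\
D_{10/3}(3/5)&=2\log\tfrac85-\tfrac35-\tfrac3{10}\log3>0.01 .
\end{align*}
In view of the lower bound on $b$, these cover the ranges $(0,\frac3{10}]$, $[\frac3{10},\frac38]$ and $[\frac38,\frac35]$ of $v$. This is a contradiction.

{\bf Step 3:} Every positive maximizer has $u\ge u_*>W$. It is therefore a local maximum of $u-1-\log u+A(1)-u^2/(4d\beta)$, which forces $u$ to be the larger root of $u^2=2d\beta(u-1)$. The reciprocals of the two roots add up to $1$, so $u\ge2$. The formulas follow from this equation and from \eqref{coex} with $z=1$.
\end{proof}

\section{Large $N$ limit in infinite volume}\label{sec3}
In this section, we prove Theorem \ref{thm3}. We first compare partition functions with Gaussian integrals. We then show that the couplings concentrate on $\mathcal M_\beta$, uniformly in the volume. Finally, we solve the stationary mean-field equation.

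\subsection{Gaussian comparison}
\begin{lemma}\label{lower}
For all $\beta>0$ and all $N$, we have $Z_L\ge1$ and $p_N(\beta)\ge p_\infty(\beta)-6d\beta n^{-1/2}$.
\end{lemma}
\begin{proof}
The first claim is clear. Fix $r>0$ and $\lambda>\lambda(r)$, and let $\mathsf A$ be the adjacency matrix of $\Lambda_L$. As $L\to\infty$,
\[
\rho_L:=1-(\lambda-r\mathsf A)^{-1}_{00}\longrightarrow\rho_\lambda:=1-\int\frac{\mathrm dk}{\lambda-\omega_r}>0 .
\]
For large $L$, the matrix $\Sigma_{xy}:=(\lambda-r\mathsf A)^{-1}_{xy}+\rho_L$ is thus a covariance with unit diagonal. Its nearest-neighbour entry $\sigma$ satisfies $\lambda-2dr\sigma=1+(\lambda-2dr)\rho_L$.

Let $\phi=(\phi_x)$ be an $\R^n$-valued field whose $n$ coordinates are independent centred Gaussian fields with covariance $\Sigma$. Put $s_x:=\phi_x/|\phi_x|$. The entropy of $s$ relative to the uniform product measure is at most that of $\phi$ relative to the standard Gaussian measure. The latter equals $-\frac n2\log\det\Sigma\le\frac n2\log\det(\lambda-r\mathsf A)$. Moreover
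\[
\E|s_x-n^{-1/2}\phi_x|^2\le\E(1-|\phi_x|^2/n)^2=2/n .
\]
Hence $|\E[s_x\cdot s_y]-\sigma|\le3n^{-1/2}$ and $\E|q_{xy}|^2\ge\sigma^2-6n^{-1/2}$ on every edge. The Gibbs variational principle and the inequality $\beta\sigma^2\ge2r\sigma-r^2/\beta$ now give
\[
p_N(\beta)\ge\psi(r,\lambda)-\frac{dr^2}\beta-(\lambda-2dr)\rho_\lambda-6d\beta n^{-1/2}.
\]
By \eqref{branches}, $(\lambda-2dr)\rho_\lambda\to0$ as $\lambda\downarrow\lambda(r)$. It remains to take the supremum over $r$.
\end{proof}

For upper bounds we use the Hubbard--Stratonovich transformation. Orient each edge in the positive coordinate direction. Let $\gamma$ be the centred Gaussian measure on $\K=\R^\nu$ with covariance $(\beta/n)I$, and define
\[
\PP_L(\mathrm ds,\mathrm dJ):=\frac1{Z_L}\exp\Big(n\sum_{xy}s_xJ_{xy}\cdot s_y\Big)\prod_x\mathrm ds_x\prod_e\gamma(\mathrm dJ_e).
\]
Since $s_xJ_{xy}\cdot s_y=\re(\bar J_{xy}q_{xy})$, the spin marginal is $\mu_L$, and
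\begin{equation}\label{noise}
J_e=\beta q_e+\sqrt{\beta/n}\,\zeta_e,
\end{equation}
where the $\zeta_e$ are independent standard Gaussians in $\K$, independent of $s$. We extend each periodic state to a joint law $\PP$ by \eqref{noise}, and we put $R_e:=|J_e|$.

Set $J_{yx}:=\bar J_{xy}$. We also write $J$ for the symmetric operator $(Jv)_y:=\sum_{x:x\sim y}v_xJ_{xy}$ on $\K^{\Lambda_L}=\R^{\nu V}$, where $V:=L^d$. Traces and determinants refer to this real space. Letting $J$ act on each of the components $s^1,\dots,s^N$, the exponent above is $\frac n2s\cdot Js$.

\begin{lemma}\label{upper}
Suppose that $R_e\le r_i$ for each $i$ and every edge $e$ of direction $i$. Let $\tau\ge0$ and $\lambda>\tau+2|\br|_1$. Then
\begin{equation}\label{gauss}
\int\exp\Big(\frac n2s\cdot Js+\frac{\tau n}2\sum_x|s_x^1|^2\Big)\dd s\le\frac{\exp\big(\frac n2(\lambda-1)V+|\br|_1V\big)}{\det(\lambda-J)^{(N-1)/2}\det(\lambda-\tau-J)^{1/2}} .
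\end{equation}
Moreover $\det(\lambda-J)\ge\prod_k(\lambda-\omega_\br(k))^\nu$, where $k$ runs over $\frac{2\pi}L\Lambda_L$.
\end{lemma}
\begin{proof}
Note that $\|J\|\le2|\br|_1$. Let $\phi_x=|\phi_x|s_x$ be independent standard Gaussians in $\R^n$. The expectation of
\[
\exp\Big(\frac12\phi\cdot J\phi-\frac{\lambda-1}2\sum_x|\phi_x|^2+\frac\tau2\sum_x|\phi_x^1|^2\Big)
\]
is the reciprocal of the denominator in \eqref{gauss}. Apply Jensen's inequality to the radii $|\phi_x|$, which are independent of $s$. Then \eqref{gauss} follows from $\E|\phi_x|^2=n$, from $n-1\le(\E|\phi_x|)^2\le n$, and from $\frac12|s\cdot Js|\le|\br|_1V$. Expanding in closed walks gives $\operatorname{Tr}J^j\le\nu\sum_k\omega_\br(k)^j$ for all $j\ge1$. The last claim follows from the power series of $\log\det(1-J/\lambda)$.
\end{proof}

\subsection{Concentration of the couplings}
A \emph{cell} is a closed cube of side $\frac12$ with corners in $\frac12\Z^d$. Each cell $\cc$ contains exactly one site $x(\cc)$, and exactly $d$ edge midpoints, one for each direction. We call the corresponding edges the edges of $\cc$, and let $\bR_\cc\in[0,\infty)^d$ be the vector of their moduli $R_e$. We index the cells by $\Z^d$, so that two cells are adjacent when they share a face. Since $d\ge2$,
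\begin{equation}\label{share}
\text{adjacent cells have an edge in common.}
\end{equation}
Indeed, if the common face lies in a plane $x_i\in\Z$, they share the edges of all directions other than $i$. Otherwise they share the edge of direction $i$.

Put $X_\cc:=(P_{x(\cc)},\bR_\cc)$. For a Borel set $\mathcal A$ of possible values, define
\[
\zz_L(\mathcal A):=\PP_L(X_\cc\in\mathcal A\text{ for all }\cc)^{1/(2^dV)},\qquad \zz(\mathcal A):=\limsup_{L\to\infty}\zz_L(\mathcal A).
\]

\begin{lemma}\label{chess}
The set function $\zz_L$ is countably subadditive. In every periodic state, the set of cells with $X_\cc\in\mathcal A$ is $\zz(\mathcal A)$-sparse.
\end{lemma}
\begin{proof}
Place $P_x$ at $x$ and $R_e$ at the midpoint of $e$. After integrating out the phase of $J_e$, the weight of $e=xy$ is
\[
\iint\exp(nR_e\,s_xa\cdot s_ya')\dd a\dd a'.
\]
For fixed $R_e$ this is a symmetric positive semidefinite kernel in $(P_x,P_y)$. We claim that the law of $(P,R)$ is reflection positive for the pair of planes $x_i\in\{t,t+L/2\}$, for every $t\in\frac12\Z$. If $t\in\Z$, the two halves are independent and equally distributed given the variables on the planes. If $t\notin\Z$, the only variables on the planes are the moduli of the crossing edges. Given these, the halves interact through a product of positive semidefinite kernels. This proves the claim.

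Reflection positivity in all planes between cells implies the subadditivity of $\zz_L$ and the chessboard estimate
\[
\PP_L(X_\cc\in\mathcal A\text{ for all }\cc\in S)\le\zz_L(\mathcal A)^{|S|};
\]
see \cite{FILS} and \cite[Theorem 5.8, Lemma 5.9]{Bis}. The conditional density in a finite box is continuous in the boundary spins. Hence local marginals converge in total variation, and the estimate passes to periodic states.
\end{proof}

Write $\bar\beta:=\max\{\beta,\beta_*/2\}$. By Lemma \ref{betastar}, $p_\infty(\bar\beta)=p_\infty(\beta)$ and $\mathcal M_{\bar\beta}=\mathcal M_\beta$.

\begin{proposition}\label{ld}
Let $B\ge1$ and $\eta>0$. For all sufficiently large $N$, all $0<\beta\le B$ and all Borel sets $K\subset[0,\infty)^d$,
\[
\zz(\bR\in K)\le\exp\Big(2^{-d-1}n\big(\sup_KF_{\bar\beta}-p_N(\beta)+\eta\big)\Big)+e^{-n}.
\]
\end{proposition}
\begin{proof}
For $0<h<1$, the exponential Markov inequality gives
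\begin{equation}\label{tail}
\gamma(|J|\ge r)\le h^{-\nu/2}\exp\big(-(1-h)nr^2/(2\bar\beta)\big).
\end{equation}
If $\bR_\cc\in\br+[0,h]^d$ for all cells, then $R_e\in[r_i,r_i+h]$ for every edge of direction $i$. Lemma \ref{upper} with $\tau=0$ and \eqref{tail} therefore yield, after letting $L\to\infty$ and optimizing over $\lambda$,
\begin{equation}\label{cube}
\zz(\bR\in\br+[0,h]^d)^{2^d}\le h^{-d\nu/2}e^{|\br|_1+d}\exp\Big(\frac n2\Big(\psi(\br+h\one)-(1-h)\frac{|\br|_2^2}{\bar\beta}-p_N(\beta)\Big)\Big).
\end{equation}
For unit cubes we use instead $Z_L\ge1$, the bound $s_xJ_{xy}\cdot s_y\le R_{xy}$, and \eqref{tail} with $h=\frac12$. Uniformly in $L$,
\[
\zz_L(\bR\in\br+[0,1]^d)^{2^d}\le2^{d\nu/2}\exp\big(n(|\br|_1+d-|\br|_2^2/(4B))\big).
\]
By subadditivity, $\zz(|\bR|_\infty>T)\le e^{-n}$ for some $T=T(B)$. Cover $K\cap[0,T]^d$ by at most $(T/h+1)^d$ cubes of side $h$ that meet $K$. Since $\psi$ is Lipschitz, we can fix $h=h(B,\eta)$ so that, on each of these cubes, the quantity multiplying $\frac n2$ in \eqref{cube} is at most $\sup_KF_{\bar\beta}-p_N(\beta)+\eta/2$. The remaining factors do not depend on $N$, and are absorbed for large $N$.
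\end{proof}

\begin{corollary}\label{conc}
We have $p_N\to p_\infty$ pointwise. Moreover, let $I\subset[0,\infty)$ be compact. Let $K$ be a nonempty closed set containing no point $r\one$ with $r\in\mathcal M_{\bar\beta}$, $\beta\in I$. Then there is $c>0$ such that $\zz(\bR\in K)\le e^{-cN}$ for all large $N$ and all positive $\beta$ in a neighbourhood of $I$.
\end{corollary}
\begin{proof}
Take $K=[0,\infty)^d$ in Proposition \ref{ld}, so that the left side is $1$. By Lemma \ref{isotropy} this gives $\limsup_Np_N\le p_\infty$, and Lemma \ref{lower} gives the converse. For the second claim, the function $\beta\mapsto\max_KF_{\bar\beta}-p_\infty(\bar\beta)$ is continuous, and it is negative on $I$ by Lemma \ref{isotropy}. We combine Proposition \ref{ld} with Lemma \ref{lower}.
\end{proof}

\subsection{Stationary mean-field equation}\label{sec3.3}
\begin{proof}[Proof of Theorem \ref{thm3}]
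It remains to identify $Q$. Since $|q_{xy}|\le1$, subsequential limits exist. Each is a positive semidefinite Hermitian matrix with unit diagonal, whose law is translation invariant.

{\bf Step 1:} We derive the equation for $Q$. Fix $x\ne y$ and a unit scalar $a$, and put $v:=s_ya$. Consider the vector field $U:=v-(v\cdot s_x)s_x$ on the sphere of $s_x$. Its divergence is $-(n-1)\,v\cdot s_x$. Adding the derivative along $U$ of the exponent in \eqref{model}, we obtain $nY$, where
\[
Y:=\re\Big[\bar a\Big(\beta\sum_{x':x'\sim x}q_{yx'}q_{x'x}-\Big(1-\frac1n+\beta\sum_{x':x'\sim x}|q_{x'x}|^2\Big)q_{yx}\Big)\Big].
\]
Integration by parts gives $n\E Y^2=-\E[U\cdot\nabla_{s_x}Y]$. The right side is bounded uniformly in $N$ when $\beta$ is bounded. Hence, almost surely,
\begin{equation}\label{stationary}
\Big(1+\beta\sum_{x':x'\sim x}|Q_{x'x}|^2\Big)Q_{yx}-\beta\sum_{x':x'\sim x}Q_{yx'}Q_{x'x}=\delta_{xy}\qquad\text{for all }x,y,
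\end{equation}
the case $x=y$ being trivial. This is the stationarity equation for \eqref{sde}.

{\bf Step 2:} Apply Corollary \ref{conc} with $I=\{\beta\}$, taking for $K$ the complement of a small open neighbourhood of $\mathcal M_\beta\one$. By Lemma \ref{chess} and \eqref{noise}, the numbers $\beta|Q_e|$ on the edges of any cell are equal and belong to $\mathcal M_\beta$. By \eqref{share}, there is a single random $r\in\mathcal M_\beta$ with $\beta|Q_e|=r$ for all edges. If $r=0$, then \eqref{stationary} gives $Q_{xy}=\delta_{xy}$, as required.

Suppose that $r>0$. On edges write $\beta Q_{xy}=r\sigma_{xy}$ with $|\sigma_{xy}|=1$, and put $\sigma_{xy}:=0$ for all other pairs. By \eqref{selfcons}, the first bracket in \eqref{stationary} equals $\lambda=\lambda(r)$. With $\mathsf S:=(r/\lambda)\sigma$, equation \eqref{stationary} and its adjoint read $Q=\lambda^{-1}+Q\mathsf S=\lambda^{-1}+\mathsf SQ$. Iterating,
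\[
Q=\lambda^{-1}\sum_{j<2m}\mathsf S^j+\mathsf S^mQ\mathsf S^m .
\]
The entries of $\mathsf S^j$ are bounded by $z^j$ times the transition probabilities of simple random walk, where $z=2dr/\lambda$. By \eqref{branches}, either $z<1$, or $z=1$ and $d\ge3$. So $Q^0:=\lambda^{-1}\sum_{j\ge0}\mathsf S^j$ converges entrywise. The matrix $H:=Q-Q^0$ is positive semidefinite, has uniformly bounded entries, and satisfies $H=\mathsf SH$.

{\bf Step 3:} Write $H$ as the Gram matrix of vectors $h_x$ in a Hilbert space over $\K$. We claim that
\begin{equation}\label{parallel}
h_y=h_x\sigma_{xy}\qquad\text{for all }x\sim y .
\end{equation}
If $z<1$, then $H=0$. If $z=1$, then $H=\mathsf SH$ gives
\[
\sum_{y:y\sim x}\|h_y-h_x\sigma_{xy}\|^2=\sum_{y:y\sim x}(H_{yy}-H_{xx}).
\]
The right side has mean zero on the translation-invariant event $\{z=1\}$. This proves \eqref{parallel}.

For a closed walk $w$ at $0$, let $\sigma(w)$ be the ordered product of $\sigma$ along $w$. If $h_0\ne0$, then $\sigma(w)=1$ by \eqref{parallel}. If $h_0=0$, then
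\[
1=Q^0_{00}=\lambda^{-1}\sum_w(r/\lambda)^{|w|}\re\sigma(w)\le g(z)/\lambda\le1,
\]
and again $\sigma(w)=1$ for every $w$. Hence $\sigma_{xy}=\bar a_xa_y$ for some unit scalars with $a_0=1$. It follows that $Q^0_{xy}=\bar a_x(C_r(x-y)-\rho(r))a_y$. Also $h_x=h_0a_x$ and $\|h_0\|^2=1-Q^0_{00}=\rho(r)$. Adding $Q^0$ and $H$ completes the proof.
\end{proof}

\section{First-order transition at finite $N$}\label{sec4}
In this section, we prove Theorem \ref{thm1}. We first decompose each periodic state into a part with small overlaps and a part with large overlaps. Convexity of $p_N$ then shows that the system passes from one to the other at a single point.

\subsection{Ordered and disordered seas}
Fix $B\ge1$ and $0<\eps\le r_*/4$. We call a cell \emph{disordered} if $R_e\le\eps$ for all its edges, \emph{ordered} if $R_e\ge r_*-\eps$ for all its edges, and \emph{bad} otherwise. A bad cell has $\bR_\cc$ in the closed set
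\[
\{\br:\ \max_ir_i\ge\eps,\ \min_ir_i\le r_*-\eps\}.
\]
By Lemma \ref{betastar}, Corollary \ref{conc} applies to this set with $I=[0,B]$. Thus, for some $c=c(\eps,B)>0$ and all large $N$,
\begin{equation}\label{bad}
\zz(\text{bad})\le\delta_N:=e^{-cN}\qquad\text{for all }0<\beta\le B .
\end{equation}
Consider a periodic state with $\beta\le B$, and the sea of its bad cells. By \eqref{share}, an ordered cell is never adjacent to a disordered one. By Lemmas \ref{peierls} and \ref{chess}, almost surely the sea is either entirely disordered or entirely ordered. We denote these two translation-invariant events by $\mathcal D$ and $\mathcal O$.

\begin{lemma}\label{dichotomy}
With errors $o(1)$ that tend to zero as $N\to\infty$, uniformly over periodic states with $\beta\le B$,
\begin{align*}
\PP(\mathcal D)>0\ \text{ and }\ \beta\ge\beta_*/2\quad&\Longrightarrow\quad p_N'(\beta-)\le d\eps^2/\beta^2+o(1),\\
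\PP(\mathcal O)>0\quad&\Longrightarrow\quad p_N'(\beta+)\ge d(r_*-\eps)^2/\bar\beta^2-o(1).
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the $\sigma$-field of translation-invariant events. Fix a finite set $S$ of cells, and put $Y:=\PP(\text{all cells of }S\text{ are bad}\mid\mathcal I)$. By the ergodic theorem, $Y$ is the limit of the averages of this indicator over translates of $S$. When the $m$-th power of such an average is expanded, the $m$ translates are disjoint in all but a vanishing fraction of the terms. Hence $\E Y^m\le\delta_N^{m|S|}$ for every $m$, and so $Y\le\delta_N^{|S|}$ almost surely. The ergodic theorem and the law of large numbers also give $\E[|\zeta_e|^2\mid\mathcal I]=\nu$.

Let $\mathcal E$ be $\mathcal D$ or $\mathcal O$, with $\PP(\mathcal E)>0$. Under $\PP(\cdot\mid\mathcal E)$ the bad cells are still $\delta_N$-sparse, so a given cell lies in the sea with probability at least $1-C_0\delta_N$. Also $|\zeta_e|\le n^{1/4}$ with probability at least $1-\nu n^{-1/2}$. By \eqref{noise}, on these events
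\[
\beta|q_e|\le\eps+\sqrt B\,n^{-1/4}\quad\text{if }\mathcal E=\mathcal D,\qquad \beta|q_e|\ge r_*-\eps-\sqrt B\,n^{-1/4}\quad\text{if }\mathcal E=\mathcal O .
\]
The spin marginal of $\PP(\cdot\mid\mathcal E)$ is translation invariant and absolutely continuous with respect to the periodic state. It is therefore a Gibbs measure, and \eqref{tangent} gives the result.
\end{proof}

\subsection{Proof of the discontinuity}
We define
\[
\beta_N:=\sup\{\beta>0:\ p_N'(\beta+)<dq_*^2/2\}.
\]
This does not depend on $\eps$ or $B$. The convex functions $p_N$ converge to $p_\infty$, so Lemma \ref{betastar} shows that $\beta_N\to\beta_*$.

\begin{proposition}\label{pure}
For all $N\ge N_0(\eps,B)$, every periodic state satisfies $\PP(\mathcal D)=1$ if $\beta<\beta_N$, and $\PP(\mathcal O)=1$ if $\beta_N<\beta\le B$.
\end{proposition}
\begin{proof}
If $\beta<\beta_N$ and $\PP(\mathcal O)>0$, then Lemma \ref{dichotomy} gives $p_N'(\beta+)\ge\frac9{16}dq_*^2-o(1)$. If $\beta_N<\beta\le B$ and $\PP(\mathcal D)>0$, it gives $p_N'(\beta-)\le\frac1{16}dq_*^2+o(1)$. For large $N$, both contradict the definition of $\beta_N$.
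\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{pure} with Lemma \ref{dichotomy}, and let $\beta\uparrow\beta_N$ and $\beta\downarrow\beta_N$. We obtain
\[
p_N'(\beta_N-)\le d\eps^2/\beta_*^2+o(1),\qquad p_N'(\beta_N+)\ge d(r_*-\eps)^2/\beta_*^2-o(1).
\]
Letting $N\to\infty$ and then $\eps\to0$ gives the stated limits. The local specifications are continuous in $\beta$ and in the spins, so $\mu^\pm$ are Gibbs measures at $\beta_N$. Their energies are determined by \eqref{tangent} and lattice symmetry.
\end{proof}

\section{Correlations in the two phases}\label{sec5}
In this section, we prove Theorem \ref{thm2}. We first treat the high-temperature phase by a percolation argument. We then establish an infrared bound and apply it in the low-temperature phase.

\subsection{Exponential decay}
\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Fix $\beta_1\in(\beta_*,1)$, so that $\beta_N<\beta_1$ for large $N$, and let $\beta<\beta_N$. We use Section \ref{sec4} with $B=1$ and
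\[
\eps\le\min\Big\{\frac{r_*}4,\ \frac1{8d},\ \frac{1-\beta_1}{4d}\Big\}.
\]

{\bf Step 1:} Call a cell \emph{heavy} if it is disordered and $n|s^1_{x(\cc)}|^2>T$. We claim that
\begin{equation}\label{heavy}
\zz(\text{heavy})^{2^d}\le Ce^{-T/4},
\end{equation}
with $C$ independent of $\eps$, $T$ and $\beta$. If all cells are heavy, then $\|J\|\le2d\eps\le\frac14$. Since $\operatorname{Tr}J=0$ and $\operatorname{Tr}J^2=2\nu\sum_eR_e^2$, we have
\[
\det(1-J)^{-N/2}\le\exp\Big(\frac{n\sum_eR_e^2}{2(1-2d\eps)}\Big),\qquad \frac{\det(1-J)}{\det(\frac12-J)}\le3^{\nu V}.
\]
Apply \eqref{gauss} with $\lambda=1$ and $\tau=\frac12$, integrate over $J$, and use $Z_L\ge1$. This gives
\[
\PP_L(\text{all cells are heavy})^{1/V}\le e^{-T/4}\,e^{d\eps}\,3^{\nu/2}\Big(1-\frac{\beta_1}{1-2d\eps}\Big)^{-d\nu/2},
\]
which proves \eqref{heavy}.

{\bf Step 2:} We bound $G$ by a connection probability. For $e=xy$ put $w_e:=n\,s_x^1J_{xy}\cdot s_y^1$. Take independent uniform variables $U_e$ on $[0,1]$, and declare $e$ open if $U_e\le1-e^{-w_e-|w_e|}$. In the joint density on the torus, the factor $e^{w_e}$ becomes $e^{-|w_e|}$ for a closed edge and $e^{w_e}-e^{-|w_e|}$ for an open one. Changing the sign of $s^1$ on the open cluster of $0$ therefore preserves the law. For $f(s):=s^1\cdot s^2$, which is bounded by $\frac12$, we obtain
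\[
|\E_L[f(s_0)f(s_x)]|\le\tfrac14\PP_L(0\leftrightarrow x).
\]
The traceless Hermitian matrices form an irreducible real representation of the unitary group of $\K^N$, of dimension $D\le2N^2$. Hence the invariant quadratic form $X\mapsto\E_L[\langle X,P_0\rangle\langle X,P_x\rangle]$ on this space equals $G(x)\|X\|^2/D$. We have $f(s)=\langle X,ss^*\rangle$ for a traceless $X$ with $\|X\|^2=\frac12$. Letting $L\to\infty$, we find that in every periodic state
\begin{equation}\label{connection}
|G(x)|\le N^2\,\PP\big(0\text{ is joined by open edges to a site }y\text{ with }|y|_\infty=|x|_\infty\big).
\end{equation}

{\bf Step 3:} Call a cell \emph{marked} if $U_e\le2\eps T$ for one of its edges. Cells that are not $*$-adjacent share no edge, so the marked cells are $(2d\eps T)^{3^{-d}}$-sparse. They are independent of $(s,J)$. By Lemma \ref{chess}, the set $\mathcal B'$ of cells that are bad, heavy or marked is $\delta'$-sparse, where
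\[
\delta':=\zz(\text{bad})+\zz(\text{heavy})+(2d\eps T)^{3^{-d}}.
\]
Let $\mathcal B''$ consist of $\mathcal B'$ and its $*$-neighbours. Any finite set $S$ contains at least $5^{-d}|S|$ cells with disjoint $*$-neighbourhoods. Hence $\mathcal B''$ is $\delta''$-sparse with $\delta'':=(3^d\delta')^{5^{-d}}$. Choose $T$ large, then $\eps$ small, and then $N$ large. By \eqref{heavy} and \eqref{bad}, we can arrange that $2^dC_0\delta''\le e^{-1}$.

Let $\cc$ lie in the sea of $\mathcal B''$, and let $e=xy$ be an edge of $\cc$ with $x=x(\cc)$. Then $\cc$ also lies in the sea of the bad cells, so it is disordered by Proposition \ref{pure}. The adjacent cell containing $y$ is not bad, so it is disordered too. Neither cell is heavy or marked. Thus $|w_e|\le\eps T$ and $U_e>2\eps T$, and $e$ is closed.

It follows that the cells containing the edge midpoints of an open path avoid the sea of $\mathcal B''$. These cells form a connected set. If the path runs from $0$ to distance $\ell\ge1$, this set has diameter at least $\ell$ and includes one of the $2^d$ cells at $0$. By Lemma \ref{peierls}, this has probability at most $2^d(C_0\delta'')^{\ell+1}\le e^{-\ell}$. The result follows from \eqref{connection}, and it passes to the limit $\mu^-$.
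\end{proof}

\subsection{Infrared bound uniform in $N$}
\begin{proposition}\label{irb}
Let $d\ge3$ and $\beta\ge\beta_*/2$. Let $\mu$ be a periodic state, and put $\Gamma:=\mu(\min\{N,|q_e|^{-2}\})$. There is $C_1=C_1(d)$ such that
\[
0\le M_\ell-M\le C_1\sqrt{\Gamma/\ell}\qquad\text{for all }\ell\ge1 .
\]
\end{proposition}
\begin{proof}
{\bf Step 1:} We realize the edge weight $\mathcal T(s,v):=\exp(\frac{\beta n}2|s^*v|^2)$ as an inner product. Equip the real polynomials in $v\in\R^n$ with the Fischer product $\langle p,p'\rangle_F:=(p(\partial)p')(0)$, for which multiplication by $v_i$ is adjoint to $\partial_i$. If $p$ is homogeneous of degree $j$, then
\begin{equation}\label{fischer}
\langle(s\cdot v)^j,p\rangle_F=j!\,p(s),\qquad \sum_{i=1}^n\|v_ip\|_F^2=(n+j)\|p\|_F^2 .
\end{equation}
Let $\mathcal H_m$ consist of the homogeneous polynomials of degree $2m$ with $p(va)=p(v)$ for all unit scalars $a$. We give it the norm
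\[
\|p\|^2:=\frac{\|p\|_F^2}{(2\beta n)^m(\nu/2)_m},
\]
where $(t)_m:=t(t+1)\cdots(t+m-1)$. Let $\mathcal H:=\bigoplus_{m\ge0}\mathcal H_m$, with orthogonal projections $\Pi_m$. We have
\[
\int(sa\cdot v)^{2m}\dd a=\frac{(1/2)_m}{(\nu/2)_m}|s^*v|^{2m},\qquad (2m)!=4^mm!\,(1/2)_m .
\]
By \eqref{fischer}, the vector $\xi(s):=\mathcal T(s,\cdot)\in\mathcal H$ therefore satisfies $\langle\xi(s),p\rangle=p(s)$ for all $p\in\mathcal H$. In particular $\langle\xi(s),\xi(s')\rangle=\mathcal T(s,s')$.

Let $(X_\alpha)$ be an orthonormal basis of the Hermitian matrices, and put $f_\alpha(v):=v\cdot X_\alpha v=\langle X_\alpha,vv^*\rangle$. As real $n\times n$ matrices, the $X_\alpha$ are orthogonal with squared Hilbert--Schmidt norm $\nu$. Bessel's inequality gives $\sum_\alpha\|f_\alpha p\|_F^2\le\nu\sum_{i,j}\|v_iv_jp\|_F^2$. By \eqref{fischer},
\begin{equation}\label{creation}
\sum_\alpha\|f_\alpha p\|^2\le\theta_m\|p\|^2\quad\text{for }p\in\mathcal H_m,\qquad \theta_m:=\frac{\nu(n+2m+1)^2}{\beta n(2m+1)} .
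\end{equation}
Since $\theta_m$ grows linearly in $m$, we have $f_\alpha\xi(s)\in\mathcal H$.

{\bf Step 2:} Cut the torus into two halves by the planes $x_1\in\{\frac12,\frac12+\frac L2\}$. For a crossing edge $e$, let $s_e$ and $s_e'$ be the spins at its endpoints in the first and second half. Let $\pi$ be the unnormalized Gibbs weight of one half. Define
\[
\Omega:=\int\bigotimes_e\xi(s_e)\,\pi(\mathrm ds),\qquad\text{so that}\quad\|\Omega\|^2=Z_L .
\]
Fix $f=f_\alpha$, and let $f^{(e)}$ denote multiplication by $f$ in the tensor factor $e$. Put
\[
\Omega_e:=\int f(s_e)\bigotimes_{e'}\xi(s_{e'})\,\pi(\mathrm ds),\qquad \Xi_e:=f^{(e)}\Omega-\Omega_e,\qquad Y_e:=f(s_e')-f(s_e).
\]
The reproducing property gives $\langle(f-f(s))\xi(s),\xi(s')\rangle=(f(s')-f(s))\mathcal T(s,s')$, which is antisymmetric in $s$ and $s'$. Hence
\begin{align*}
Z_L^{-1}\langle\Xi_e,\Xi_{e'}\rangle&=-\E_L[Y_eY_{e'}]\qquad\text{for }e\ne e',\\
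Z_L^{-1}\|\Xi_e\|^2&=Z_L^{-1}\|f^{(e)}\Omega\|^2-2\E_L[f(s_e)^2]+\E_L[f(s_e)f(s_e')]\\
&=Z_L^{-1}\|f^{(e)}\Omega\|^2-\E_L[Y_e^2]-Z_L^{-1}\|\Omega_e\|^2 .
\end{align*}
For real numbers $h_e$, the inequality $\|\sum_eh_e\Xi_e\|^2\ge0$ now yields
\begin{equation}\label{plane0}
\E_L\Big(\sum_eh_eY_e\Big)^2\le\sum_eh_e^2\,Z_L^{-1}\|f^{(e)}\Omega\|^2 .
\end{equation}

We sum over $\alpha$. With $t_e:=\beta n|q_e|^2/2$ we have $Z_L^{-1}\|\Pi_m^{(e)}\Omega\|^2=\E_L[e^{-t_e}t_e^m/m!]$. So \eqref{creation} bounds $\sum_\alpha Z_L^{-1}\|f_\alpha^{(e)}\Omega\|^2$ by the mean of $\theta_m$, where $m$ is conditionally Poisson with mean $t_e$. Now
\[
\theta_m\le\frac{2\nu n}{\beta(m+1)}+\frac{2\nu(2m+1)}{\beta n},
\]
and the conditional mean of $(m+1)^{-1}$ is at most $\min\{1,t_e^{-1}\}$. Thus the conditional mean of $\theta_m$ is at most $C\min\{N,|q_e|^{-2}\}$, with $C=C(d)$.

For a finitely supported $h:\Z^{d-1}\to\R$ put $P(h,t):=\sum_yh_yP_{(t,y)}$ and $\Delta(t):=\E\|P(h,t)-P(h,0)\|^2$. Letting $L\to\infty$ in \eqref{plane0}, we obtain
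\begin{equation}\label{plane}
\Delta(1)\le C\Gamma\sum_yh_y^2 .
\end{equation}

{\bf Step 3:} Let $t\ge1$. Reflection positivity in the plane $x_1=(t+1)/2$ gives
\[
0\le2\,\E\big\langle P(h,t+1)-P(h,t),\,P(h,0)-P(h,1)\big\rangle=2\Delta(t)-\Delta(t+1)-\Delta(t-1).
\]
So $\Delta$ is concave with $\Delta(0)=0$, and $\Delta(t)\le t\Delta(1)$. Let $\overline P_\ell$ be the average of $P_x-I/N$ over $\{1,\dots,\ell\}^d$, so that $M_\ell=\|\overline P_\ell\|_{L^2}$. Take for $h$ the uniform probability on a face of this cube, and average over the $\ell$ layers. By \eqref{plane}, the $L^2$ distance between $\overline P_\ell$ and its translate by $\ell\mathbf e_1$ is at most $(C\Gamma\ell^{2-d})^{1/2}$. By symmetry the same holds in every direction. Since $\overline P_{2\ell}$ is an average of $2^d$ translates of $\overline P_\ell$,
\[
\|\overline P_{2\ell}-\overline P_\ell\|_{L^2}\le d\,(C\Gamma\ell^{2-d})^{1/2}.
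\]
Summing over the scales $2^j\ell$ proves the upper bound, since $d\ge3$. By the ergodic theorem, $M=\|\E[\overline P_\ell\mid\mathcal I]\|_{L^2}\le M_\ell$.
\end{proof}

\subsection{Long-range order}
\begin{proof}[Proof of the remaining parts of Theorem \ref{thm2}]
{\bf Step 1:} We first treat large $\beta$. Let $0<\eta\le\frac14$. By Lemma \ref{lower} and \eqref{largebeta}, there is $B=B(\eta)\ge1$ such that, for all large $N$,
\begin{equation}\label{nearmax}
p_N(\beta)\ge(d-\eta)\beta\qquad\text{for all }\beta\ge B .
\end{equation}
After integration over $J_e$, an edge has weight at most $e^{n\beta/2}$. If we impose $R_e\le\beta/4$, its weight is at most $e^{n\beta/4}$. Let $\mathcal A$ be the event that the edge of direction $1$ of a cell has $R_e\le\beta/4$. Then
\[
\zz(\mathcal A)^{2^d}\le\exp\Big(\frac n2\big((d-\tfrac12)\beta-p_N(\beta)\big)\Big)\le e^{-n/8}.
\]
By \eqref{noise} and Lemma \ref{chess}, $\mu(|q_e|\le\frac18)\le2\PP(R_e\le\beta/4)\le2\zz(\mathcal A)$ for large $N$. Hence $\Gamma\le65$ for large $N$ and all $\beta\ge B$.

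Fix $\ell$ with $C_1\sqrt{65/\ell}\le\frac14$. By \eqref{tangent}, convexity and \eqref{nearmax}, we have $d\,\mu(|q_e|^2)\ge p_N(\beta)/\beta\ge d-\eta$. Thus $\E\|P_x-P_y\|^2\le2\eta/d$ for neighbours $x,y$, and
\[
M_\ell\ge\sqrt{1-1/N}-\ell\sqrt{2d\eta}.
\]
We now fix $\eta$, and with it $B$, so that the right side is at least $\frac34$ for large $N$. Proposition \ref{irb} gives $M\ge\frac12$ for all $\beta\ge B$.

{\bf Step 2:} Let $\beta_N<\beta\le B$. Proposition \ref{pure} with $\eps=r_*/4$ and Lemma \ref{peierls} give $\PP(R_e\le r_*/2)\le C_0e^{-cN}$. As in Step 1, $\mu(|q_e|\le r_*/(4B))\le2C_0e^{-cN}$ for large $N$. So $\Gamma$ is bounded by a constant depending only on $d$.

Take any sequence of periodic states with $N\to\infty$ and $\beta^{(N)}\in(\beta_N,B]$, such that $\beta^{(N)}\to\beta$. The last bound excludes $r=0$ in Theorem \ref{thm3}. By Lemma \ref{condensed}, $G(x)\to C_{r(\beta)}(x)^2$ for every $x$. By the Riemann--Lebesgue lemma, $C_r(x)\to\rho(r)$ as $|x|\to\infty$. Therefore
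\begin{equation}\label{double}
\lim_{\ell\to\infty}\lim_{N\to\infty}M_\ell=\rho(r(\beta)).
\end{equation}
Proposition \ref{irb} allows us to interchange the limits, and so
\[
\lim_{N\to\infty}M=\rho(r(\beta))\ge\rho(r_*)=1-W/u_*>0 .
\]
Since the sequence was arbitrary, $M\ge\rho(r_*)/2$ for all large $N$ and all periodic states with $\beta\in(\beta_N,B]$. Together with Step 1, this proves part (2) for periodic states, with $c_d:=\rho(r_*)/2$.

{\bf Step 3:} Each $M_\ell$ is weakly continuous on translation-invariant measures, so $M=\inf_\ell M_\ell$ is upper semicontinuous. This gives $M(\mu^+)\ge c_d$. Step 2, applied to periodic states approximating $\mu^+$, also gives $\liminf_NM(\mu^+)\ge\rho(r_*)$. The matching upper bound follows from $M(\mu^+)\le M_\ell(\mu^+)$ and \eqref{double} with $\beta=\beta_*$. The formulas for $\beta_*$ and $q_*$ were proved in Lemma \ref{condensed}.
\end{proof}

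\end{document}
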